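\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\oE}{{\mathfrak o_E}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\w}{\mathbf w}
\newcommand{\rP}{\mathbf r_P}
\newcommand{\ext}{\mathrm{ext}}

\begin{document}

\title{$\beta$-extensions and the centraliser of an involution}
\author{Claude}
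\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Blondel's theorem comparing the $\beta$-extensions of a $p$-adic classical group with those of a product of two smaller classical groups. It uses a fixed point in a double coset and one determinant.

\noindent\textit{Mathematics Subject Classification:} 22E50
\end{abstract}

\section*{Introduction}

Consider a classical group over a local field $F$ whose residual characteristic $p$ is odd, and a supercuspidal representation $\pi\otimes\sigma$ of a Levi subgroup $\GL(n,F)\times G_0$. The covers of Stevens \cite{S5} relate the reducibility of the representations induced from $\pi|\det|^s\otimes\sigma$ to Hecke algebras of finite reductive groups. To know which algebras occur, one must know which extensions of a Heisenberg representation are $\beta$-extensions. The main theorem of Blondel \cite[\S2.4]{Bl} compares this notion in the whole group and in a product of two smaller classical groups having the same Levi subgroup. The two notions differ by the signature of an explicit permutation. We reprove that result in its full generality as Theorem \ref{main}.

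Blondel's proof has two halves. The first \cite[\S\S1.2--1.4]{Bl} shows that Jacquet restriction commutes with the canonical bijections through which $\beta$-extensions are defined. It requires a characterisation of these bijections by intertwining, a multiplicity one lemma, an explicit description of the Jacquet restriction of the extended Heisenberg representations, and the parallel theory for general linear groups. The second \cite[\S\S2.1--2.3]{Bl} factors the Heisenberg representation and its intertwining operators, then constructs a Weil representation by the method of Neuhauser \cite{N}.

A shorter substitute for the second half is known. Blondel, Henniart and Stevens normalise $\beta$-extensions by their determinant, following Bushnell and Henniart, and find a signature in the Jacquet restriction of the normalised $\beta$-extension attached to a maximal order, in a symplectic group \cite[\S\S1.8, 3.10]{BHS}. Determinants and signatures are also used by Skodlerack and Ye \cite{SY} to build compatible families of $\beta$-extensions. The shortest route to the theorem that we know of in the literature combines the computation of \cite{BHS} with the first half of \cite{Bl}.

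Our contribution is to remove that first half. The smaller group is the centraliser of an involution $z$, and we descend to it directly, by restricting an inducing representation. The canonical bijections are defined by isomorphisms between irreducible induced representations. Such an isomorphism is carried by a single double coset in a pro-$p$ group. As $p$ is odd, this double coset contains a point fixed by $z$, so the isomorphism descends (Lemma \ref{key}). There is no need to identify the double coset or the intertwining operator, and no canonical bijection or $\beta$-extension of a general linear group appears. The same lemma deals with the condition on a Sylow subgroup in the definition of a $\beta$-extension. A determinant, taken as in \cite{BHS}, then gives the signature.

Fixed points of involutions in double cosets are a familiar tool in this subject since \cite{S1}. Lemma \ref{key} is an elementary relative of the compatibility of the Glauberman correspondence with irreducible induction, due to Isaacs and Navarro \cite{IN}. The element $z$ itself occurs in \cite[\S2.3]{Bl}, where it separates even and odd functions.

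The first part below states the results of \cite{S5} on which the definition of the objects rests. They are our only input from the theory of types, and no result of \cite{Bl}, \cite{BHS} or \cite{SY} is used. The second part contains the proof.

\section*{Notation}

Let $F$ be a non-archimedean local field of odd residual characteristic $p$, with a possibly trivial involution. Let $G^+$ be the full isometry group of a non-degenerate $\epsilon$-hermitian space $V$ over $F$. Representations are smooth and complex, and we identify isomorphic ones.

Fix a skew semisimple stratum $[\Lambda,n,0,\beta]$, with splitting $V=V^1\perp\dots\perp V^l$, and a skew semisimple character $\theta(\Lambda)$ of it \cite[\S\S2--3]{S5}. Put $E=F[\beta]$ and let $B$ be the centraliser of $\beta$ in $\End_F(V)$. A \emph{sequence} means a self-dual $\oE$-lattice sequence $\Gamma$ in $V$, and orders are hereditary. A sequence defines an order $\fa_0(\Gamma)$ in $\End_F(V)$ with radical $\fa_1(\Gamma)$, the order $\fb_0(\Gamma)=\fa_0(\Gamma)\cap B$, and the groups
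\[
P_1(\Gamma)=(1+\fa_1(\Gamma))\cap G^+,\quad
P_1(\Gamma_\oE)=P_1(\Gamma)\cap B,\quad
P^+(\Gamma_\oE)=\fb_0(\Gamma)^\times\cap G^+ .
\]
With $\beta$ it defines pro-$p$ groups
\[
P_1(\Gamma_\oE)\subseteq H^1(\Gamma)\subseteq J^1(\Gamma)\subseteq P_1(\Gamma),
\]
normalised by $P^+(\Gamma_\oE)$, and the group $J^+(\Gamma)=P^+(\Gamma_\oE)J^1(\Gamma)$. We omit $\Gamma$ when it is clear.

Let $\theta(\Gamma)$ be the transfer of $\theta(\Lambda)$ to $H^1(\Gamma)$. Two skew semisimple characters for $\beta$ are transfers of each other exactly when they agree on the intersection of their domains \cite[Proposition 3.2]{S5}. The group $P^+(\Gamma_\oE)$ fixes $\theta=\theta(\Gamma)$, and the pairing $\theta([x,y])$ on the finite abelian $p$-group $J^1/H^1$ is non-degenerate. We write $\eta(\Gamma)$ for the unique irreducible representation of $J^1$ containing $\theta$. Its dimension is a power of $p$.

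For a group $T$ with $P_1(\Gamma_\oE)\subseteq T\subseteq P^+(\Gamma_\oE)$, let $\cE(\Gamma,T)$ be the set of extensions of $\eta(\Gamma)$ to $TJ^1(\Gamma)$. It is non-empty \cite[\S4]{S5}. By Schur's lemma, the characters of $T/P_1(\Gamma_\oE)\simeq TJ^1/J^1$ act on it simply transitively by twisting.

Finally, fix a sequence $\fM$ (denoted $\Lambda^M$ in \cite{Bl}) such that $\fb_0(\fM)$ is a maximal self-dual order containing $\fb_0(\Lambda)$, and put
\[
K=P^+(\fM_\oE),\quad K_1=P_1(\fM_\oE),\quad Q=P^+(\Lambda_\oE),\quad Q_1=P_1(\Lambda_\oE).
\]

\section{Background on $\beta$-extensions}

\subsection{Results of Stevens}\label{facts}

Let $\Gamma,\Delta$ be sequences with $\fa_0(\Gamma)\subseteq\fa_0(\Delta)$, so that $P_1(\Delta)\subseteq P_1(\Gamma)$. Let $T$ be $P_1(\Gamma_\oE)$ or $P^+(\Gamma_\oE)$. We call $\kappa_1\in\cE(\Gamma,T)$ and $\kappa_2\in\cE(\Delta,T)$ \emph{linked} if they induce the same representation of $TP_1(\Gamma)$.

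\begin{Proposition}[{\cite[Proposition 3.7, Lemma 4.3]{S5}}]\label{link}
The representation of $P_1(\Gamma)$ induced by $\eta(\Gamma)$ is irreducible. For $T=P_1(\Gamma_\oE)$, exactly one element $\eta(\Gamma,\Delta)$ of $\cE(\Delta,T)$ is linked to $\eta(\Gamma)$. For $T=P^+(\Gamma_\oE)$, linking is a bijection from $\cE(\Gamma,T)$ onto the set of elements of $\cE(\Delta,T)$ extending $\eta(\Gamma,\Delta)$.
\end{Proposition}

By \cite[Lemmas 2.8, 2.10]{S5} there is a chain of sequences
\begin{equation}\label{chain}
\Lambda=\Gamma_0,\ \Gamma_1,\ \dots,\ \Gamma_r=\fM
\end{equation}
such that $\fb_0(\Gamma_k)=\fb_0(\Lambda)$ for $k<r$, consecutive orders $\fa_0(\Gamma_k)$ are comparable under inclusion, and $\fa_0(\Gamma_{r-1})\subseteq\fa_0(\fM)$. Following the links along such a chain, with $T=Q$, gives the \emph{canonical bijection} $\fB$ of \cite[Lemma 4.3]{S5}, from $\cE(\Lambda,Q)$ onto a subset of $\cE(\fM,Q)$. It does not depend on the chain. Each link, and hence $\fB$, commutes with twisting by characters of $Q/Q_1$.

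By \cite[Lemma 2.8]{S5} we can also fix a sequence $\Lambda^m$ such that $\fa_0(\Lambda^m)\subseteq\fa_0(\fM)$ and $\fb_0(\Lambda^m)$ is a minimal self-dual order contained in $\fb_0(\Lambda)$. Then $S=P_1(\Lambda^m_\oE)$ is a Sylow pro-$p$ subgroup of $K$, and
\[
K_1\subseteq Q_1\subseteq S\subseteq Q\subseteq K .
\]

\begin{Proposition}[{\cite[Theorem 4.1]{S5}}]\label{exist}
The representation $\eta(\Lambda^m,\fM)$ of $SJ^1(\fM)$ extends to $J^+(\fM)$. The set of its extensions is independent of $\Lambda^m$.
\end{Proposition}

These extensions are the \emph{$\beta$-extensions} of $\eta(\fM)$. An element $\kappa$ of $\cE(\Lambda,Q)$ is a \emph{$\beta$-extension relative to $\fM$} if $\fB(\kappa)$ is the restriction of one of them \cite[Definition 4.5]{S5}.

Let $\Psi$ be the group of characters of $K$ trivial on $S$, that is, of order prime to $p$. By definition the $\beta$-extensions of $\eta(\fM)$ form a single $\Psi$-orbit. Hence so do the $\beta$-extensions of $\eta(\Lambda)$ relative to $\fM$.

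\subsection{Subordinate decompositions and invariant vectors}\label{subord}

Let $V=W^{(-1)}\oplus W^{(0)}\oplus W^{(1)}$ be a decomposition into $E$-submodules which is self-dual: the orthogonal of $W^{(j)}$ is $\bigoplus_{k\ne-j}W^{(k)}$. It is \emph{subordinate} to a sequence $\Gamma$ if it splits each lattice of $\Gamma$, that is, if its three projections lie in $\fb_0(\Gamma)$. It is \emph{properly subordinate} if moreover each projection acts as $0$ or $1$ on each quotient $(\Gamma(t)\cap V^i)/(\Gamma(t+1)\cap V^i)$.

Let $M\subseteq G^+$ be the stabiliser of the three summands. Let $P=MU$ be the stabiliser of the flag $W^{(-1)}\subseteq W^{(-1)}\oplus W^{(0)}$, and $MU^-$ the opposite parabolic subgroup. From now on we make the hypotheses of \cite[\S2.4]{Bl}:
\begin{itemize}
\item[(H1)] the decomposition is properly subordinate to $\Lambda$;
\item[(H2)] $W^{(0)}$ is a sum of some of the $V^i$;
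\item[(H3)] $Q=(K\cap P)K_1$.
\end{itemize}
Put $L=Q\cap M$. Under (H1), the Iwahori decomposition of $Q$ gives $Q=LQ_1$ \cite[\S5]{S5}.

\begin{Proposition}[{\cite[\S5.3]{S5}}]\label{iwahori}
Suppose the decomposition is subordinate to $\Gamma$. Then $H^1$ and $J^1$ have Iwahori decompositions with respect to $(M,P)$. The representation $\eta_P$ of
\[
J^1_P=H^1(J^1\cap P)=(H^1\cap U^-)(J^1\cap M)(J^1\cap U)
\]
on the $(J^1\cap U)$-fixed vectors of $\eta$ induces to $\eta$. It is trivial on the two outer factors. On $J^1\cap M$ it is the unique irreducible representation containing $\theta|_{H^1\cap M}$.
\end{Proposition}

Call a pair $(\Gamma,T)$, with $T\subseteq P^+(\Gamma_\oE)$, \emph{adapted} if the decomposition is subordinate to $\Gamma$ and $T=(T\cap P)P_1(\Gamma_\oE)$.

\begin{Lemma}\label{adapted}
The pairs $(\Gamma_k,Q)$ for $0\le k\le r$, $(\Lambda^m,S)$ and $(\fM,S)$ are adapted.
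\end{Lemma}

\begin{proof}
By (H3), any group $T$ between $K_1$ and $Q$ equals $(T\cap P)K_1$. This gives the condition on $T$. The projections lie in $\fb_0(\Lambda)$, hence in each $\fb_0(\Gamma_k)$. Each lattice of $\Lambda^m\cap V^i$ lies between two consecutive lattices of $\Lambda\cap V^i$, so by (H1) the projections preserve it too.
\end{proof}

Let $(\Gamma,T)$ be adapted and $\kappa\in\cE(\Gamma,T)$. The following construction is that of \cite[\S5.3]{S5} and \cite[\S1.3]{Bl}. Since $T\cap P$ normalises $J^1_P$ and $J^1\cap U$, the set $TJ^1_P=(T\cap P)J^1_P$ is a group. It acts on the $(J^1\cap U)$-fixed vectors of $\kappa$ by an extension $\kappa_P$ of $\eta_P$. As $TJ^1_P\cap J^1=J^1_P$, the representation of $TJ^1$ induced by $\kappa_P$ restricts to $\eta$. It is therefore irreducible, and Frobenius reciprocity gives
\begin{equation}\label{induced}
\kappa=\Ind_{TJ^1_P}^{TJ^1}\kappa_P .
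\end{equation}
For $\kappa\in\cE(\Lambda,Q)$, the \emph{Jacquet restriction} $\rP(\kappa)$ is the restriction of $\kappa_P$ to $J^+(\Lambda)\cap M=L\,(J^1(\Lambda)\cap M)$.

\section{Descent by an involution}

\subsection{The centraliser}\label{centraliser}

Put $Z_1=W^{(-1)}\oplus W^{(1)}$ and $Z_2=W^{(0)}$. Let $z\in G^+$ act as $1$ on $Z_1$ and as $-1$ on $Z_2$. It is central in $M$. By (H2) it lies in $E$, and it is a central element of every $P^+(\Gamma_\oE)$. Its centraliser $G'$ in $G^+$ (denoted $G^+_{\rm int}$ in \cite{Bl}) is the product of the isometry groups of $Z_1$ and $Z_2$. We let $z$ act by conjugation, and write $A'=A\cap G'$ for any subgroup $A$ of $G^+$.

By \cite[\S\S5.1--5.2, Proposition 5.5]{S5}, for every sequence $\Gamma$ we have
\[
H^1(\Gamma)'=H^1(\Gamma\cap Z_1)\times H^1(\Gamma\cap Z_2),\qquad
J^1(\Gamma)'=J^1(\Gamma\cap Z_1)\times J^1(\Gamma\cap Z_2),
\]
and $\theta(\Gamma)$ restricts to a product of skew semisimple characters. As $\Gamma$ varies these restrictions agree on intersections, so they are transfers of one another. Thus Section 1 applies to $G'$, factor by factor, with the sequences $\Gamma_k\cap Z_j$ and $\Lambda^m\cap Z_j$. We mark the resulting objects with a prime: $\cE'(\Gamma,T)$, $\fB'$, $\eta'(\Lambda^m,\fM)$ and
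\[
\eta'(\Gamma)=\eta(\Gamma\cap Z_1)\otimes\eta(\Gamma\cap Z_2).
\]
The groups $M$, $K$, $Q$, $S$, $L$ and $\Psi$ are the same for $G'$ as for $G^+$.

Let $(\Gamma,T)$ be adapted. Factorisation in $U^-MU$ is unique, so $(J^1_P)'$ is the product of the fixed points of $z$ in the three factors of $J^1_P$. It is therefore the analogue of $J^1_P$ in $G'$, and Proposition \ref{iwahori} shows that $\eta_P$ restricts on it to $\eta'_P$. For $\kappa\in\cE(\Gamma,T)$ define
\begin{equation}\label{flat}
\kappa^\flat=\Ind_{T(J^1_P)'}^{T(J^1)'}\bigl(\kappa_P|_{T(J^1_P)'}\bigr).
\end{equation}
Its restriction to $(J^1)'$ is $\Ind\eta'_P=\eta'$, so $\kappa^\flat\in\cE'(\Gamma,T)$. The inducing subspace is fixed by $(J^1\cap U)'$ and has dimension $\dim\eta'_P$. Hence
\begin{equation}\label{sameP}
(\kappa^\flat)_P=\kappa_P|_{T(J^1_P)'} .
\end{equation}
The map $\kappa\mapsto\kappa^\flat$ commutes with twisting, so it is a bijection from $\cE(\Gamma,T)$ to $\cE'(\Gamma,T)$. It also commutes with restriction from $(\fM,Q)$ to $(\fM,S)$.

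We shall use one standard fact. Let $N$ be a pro-$p$ subgroup normalised by $z$, and $N_1,N_2$ closed subgroups of $N$. Then
\begin{equation}\label{fixed}
\text{every $z$-stable double coset $N_1gN_2\subseteq N$ meets $G'$.}
\end{equation}
Indeed, modulo a $z$-stable open normal subgroup of $N$, the double coset is an orbit of a finite $p$-group. It has odd cardinality, so $z$ fixes one of its points. Compactness gives (\ref{fixed}).

\subsection{Descent and canonical bijections}

\begin{Lemma}\label{key}
Let $A$ be a compact open subgroup of $G^+$ and $N$ an open normal pro-$p$ subgroup of $A$. For $i=1,2$, let $\rho_i$ be a representation of an open subgroup $A_i$ with $A=NA_i$. Suppose that $z$ normalises $N$, $A_1$, $A_2$ and fixes the classes of $\rho_1$, $\rho_2$. If $\Ind_{A_1}^A\rho_1$ and $\Ind_{A_2}^A\rho_2$ are isomorphic, and irreducible on $N$, then
\[
\Hom_{A'}\bigl(\Ind_{A_1'}^{A'}(\rho_1|_{A_1'}),\ \Ind_{A_2'}^{A'}(\rho_2|_{A_2'})\bigr)\ne0 .
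\]
\end{Lemma}

\begin{proof}
Put $N_i=A_i\cap N$ and
\[
D=\{g\in N : \Hom_{A_1\cap gA_2g^{-1}}(\rho_1,{}^g\rho_2)\ne0\}.
\]
This is a $z$-stable union of $(N_1,N_2)$-double cosets. It is non-empty by Mackey's formula, since $A=NA_2$. Its elements intertwine $\rho_1|_{N_1}$ with $\rho_2|_{N_2}$, and these two representations induce irreducibly to $N$. By Mackey's formula and Schur's lemma, $D$ is a single double coset. By (\ref{fixed}) it contains an element of $A'$. That element intertwines $\rho_1|_{A_1'}$ with $\rho_2|_{A_2'}$, and Mackey's formula in $A'$ gives the result.
\end{proof}

\begin{Proposition}\label{descent}
Let $\Gamma$, $\Delta$, $T$ be as at the start of \S\ref{facts}, with $(\Gamma,T)$ and $(\Delta,T)$ adapted. If $\kappa_1\in\cE(\Gamma,T)$ and $\kappa_2\in\cE(\Delta,T)$ are linked, so are $\kappa_1^\flat$ and $\kappa_2^\flat$.
\end{Proposition}

\begin{proof}
We apply the lemma with
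\[
N=P_1(\Gamma),\quad A=TN,\quad A_1=TJ^1_P(\Gamma),\quad A_2=TJ^1_P(\Delta),\quad \rho_i=(\kappa_i)_P .
\]
By (\ref{induced}), $\rho_1$ and $\rho_2$ induce the same representation of $A$. Its restriction to $N$ is induced by $\eta(\Gamma)$, so it is irreducible. If $T=P^+(\Gamma_\oE)$, then $z$ fixes $\kappa_i$ because $z\in T$. Otherwise $\kappa_1=\eta(\Gamma)$ and $\kappa_2=\eta(\Gamma,\Delta)$, and $z$ fixes them because they are uniquely determined by $\theta(\Gamma)$ and $\theta(\Delta)$. Since $z\in M$, it also fixes $\rho_i$.

The lemma gives a non-zero map $\Ind^{A'}\kappa_1^\flat\to\Ind^{A'}\kappa_2^\flat$, where $A'=TP_1(\Gamma)'$. By Proposition \ref{link} for $G'$, the source is irreducible and is induced by some element of $\cE'(\Delta,T)$. So it has the same dimension as the target, and the map is an isomorphism.
\end{proof}

Lemma \ref{adapted} allows us to apply this to each step of the chain (\ref{chain}) with $T=Q$, and to $\Lambda^m$ and $\fM$ with $T=S$. We obtain:

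\begin{Corollary}\label{commute}
\begin{enumerate}
\item $\fB(\kappa)^\flat=\fB'(\kappa^\flat)$ for all $\kappa\in\cE(\Lambda,Q)$.
\item $\eta(\Lambda^m,\fM)^\flat=\eta'(\Lambda^m,\fM)$.
\end{enumerate}
\end{Corollary}

\subsection{A permutation representation}\label{perm}

In this paragraph $H^1$, $J^1$ and $\theta$ refer to $\fM$. Following \cite[\S2.1]{Bl}, define $J^1_\ext\supseteq H^1$ by requiring that $J^1_\ext/H^1$ be the orthogonal of the image of $(J^1)'$ in $\cV=J^1/H^1$, for the pairing $\theta([x,y])$. The group $L$ acts by conjugation on the following subgroups of $\cV$:
\[
X=\frac{J^1\cap U^-}{H^1\cap U^-},\qquad
X'=\frac{(J^1\cap U^-)'}{(H^1\cap U^-)'},\qquad
X_\ext=\frac{J^1_\ext\cap U^-}{H^1\cap U^-}.
\]
The signature of its action on $X_\ext$ is the determinant of the permutation representation $\mathbb C[X_\ext]$. It is trivial on the pro-$p$ group $L\cap Q_1$, so it extends uniquely to a character $\w$ of $Q=LQ_1$ trivial on $Q_1$. This is the character $\w_U^M$ of \cite{Bl}. Note that $\w^2=1$, so $\w$ is trivial on $S$.

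\begin{Lemma}\label{tensor}
For $\kappa\in\cE(\fM,Q)$ we have $\kappa|_L\simeq\mathbb C[X_\ext]\otimes\kappa^\flat|_L$.
\end{Lemma}

\begin{proof}
Let $Y$ be the space of $\kappa_P$, on which $H^1\cap U^-$ acts trivially. By (\ref{induced}), the space of $\kappa$ is $\bigoplus_{u\in X}\kappa(u)Y$. An element $x\in L$ sends $\kappa(u)y$ to $\kappa(xux^{-1})\kappa_P(x)y$. Hence $\kappa|_L\simeq\mathbb C[X]\otimes\kappa_P|_L$. In the same way (\ref{flat}) gives $\kappa^\flat|_L\simeq\mathbb C[X']\otimes\kappa_P|_L$. It remains to see that $X=X'\times X_\ext$.

As $\cV$ is abelian of odd order, it is the product of the subgroups $\cV^+$ and $\cV^-$ of elements fixed and inverted by $z$. Each is the orthogonal of the other, since $z$ preserves the non-degenerate pairing. By (\ref{fixed}), applied to single cosets, $\cV^+$ is the image of $(J^1)'$ and $X\cap\cV^+=X'$. It follows that $X\cap\cV^-=X_\ext$. Since $X$ is $z$-stable, it is the product of these two intersections.
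\end{proof}

\subsection{Comparison of $\beta$-extensions}

\begin{Proposition}\label{maximal}
If $\kappa\in\cE(\fM,Q)$ extends to a $\beta$-extension of $\eta(\fM)$, then $\w\kappa^\flat$ extends to a $\beta$-extension of $\eta'(\fM)$.
\end{Proposition}

\begin{proof}
Let $\mu$ be a $\beta$-extension extending $\kappa$, and let $\nu$ be any $\beta$-extension of $\eta'(\fM)$. There is a character $\chi$ of $Q/K_1$ such that $\w\kappa^\flat=\chi\nu$ on $QJ^1(\fM)'$. By Corollary \ref{commute}(ii), both $\w\kappa^\flat$ and $\nu$ restrict to $\eta'(\Lambda^m,\fM)$. So $\chi$ is trivial on $S$, and its order is prime to $p$. It suffices to extend $\chi$ to some $\psi\in\Psi$, for then $\psi\nu$ is the required $\beta$-extension.

The integers $d=\dim\nu$ and $e=|X_\ext|$ are powers of $p$, hence odd. Taking determinants in Lemma \ref{tensor} gives, on $L$,
\[
\det\mu=\w^d\,(\w\chi)^{de}(\det\nu)^e=\chi^{de}(\det\nu)^e .
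\]
Thus the character $\delta=(\det\mu)(\det\nu)^{-e}$ of $K$ agrees with $\chi^{de}$ on $L$. Since the order of $\chi$ is prime to $p$, there are arbitrarily large powers $m$ of $p$ with $\chi^{dem}=\chi$. For such an $m$ large enough, $\psi=\delta^m$ lies in $\Psi$. It agrees with $\chi$ on $L$, and both are trivial on $Q_1$. So it agrees with $\chi$ on $Q=LQ_1$.
\end{proof}

\begin{Theorem}[{Blondel \cite[\S2.4]{Bl}}]\label{main}
Assume {\rm(H1)--(H3)}. Let $\kappa$ be an extension of $\eta(\Lambda)$ to $J^+(\Lambda)$. Let $\kappa'$ be an extension of $\eta(\Lambda\cap Z_1)\otimes\eta(\Lambda\cap Z_2)$ to $J^+(\Lambda\cap Z_1)\times J^+(\Lambda\cap Z_2)$ such that
\[
\rP(\kappa)=\rP(\kappa').
\]
Let $\w$ be the character of $P^+(\Lambda_\oE)/P_1(\Lambda_\oE)$ whose value at $x\in P^+(\Lambda_\oE)\cap M$ is the signature of $v\mapsto xvx^{-1}$ on
\[
(J^1_\ext(\fM)\cap U^-)/(H^1(\fM)\cap U^-).
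\]
Then $\kappa$ is a $\beta$-extension relative to $\fM$ if and only if $\w\kappa'$ is.
\end{Theorem}

\begin{proof}
Write $\kappa'=\chi\kappa^\flat$ with $\chi$ a character of $Q/Q_1$. By (\ref{sameP}) the hypothesis reads $\rP(\kappa)=\chi\,\rP(\kappa)$. As $\rP(\kappa)$ is irreducible on $J^1(\Lambda)\cap M$, the character $\chi$ is trivial on $L$, hence on $Q$. So $\kappa'=\kappa^\flat$.

The map $\kappa\mapsto\w\kappa^\flat$ is a $\Psi$-equivariant bijection from $\cE(\Lambda,Q)$ to $\cE'(\Lambda,Q)$. Corollary \ref{commute}(i) gives
\[
\fB'(\w\kappa^\flat)=\w\,\fB(\kappa)^\flat ,
\]
so by Proposition \ref{maximal} this map sends $\beta$-extensions relative to $\fM$ to $\beta$-extensions relative to $\fM$. These form a single $\Psi$-orbit on each side. The first orbit is therefore mapped onto the second, which proves the equivalence.
\end{proof}

\begin{Remark}
The number of summands in the decomposition played no part. Let $V=Z_1\perp Z_2$, where each $Z_j$ is a sum of some of the $V^i$. The theorem and its proof hold for any self-dual decomposition $V=\bigoplus_{j=-k}^kW^{(j)}$ into $E$-submodules satisfying (H1), each of whose summands lies in $Z_1$ or in $Z_2$, and for any parabolic subgroup with Levi factor $M$ satisfying (H3).
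\end{Remark}

\end{document}
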